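# Infinite-time memory of the steady-state current from interaction-induced transport in the Fermi Hubbard chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of finite Hubbard chains suggest that the current driven by an interaction imbalance remembers both the initial state and the switching protocol. We prove this for the infinite Fermi Hubbard chain below half filling, when the final interaction is a small $U>0$ on one half and zero on the other. The averaging time is sent to infinity at fixed $U$, and local equilibrium is not assumed. The mass current is $\rho U/\pi+o(U)$, where $\rho$ is the filling per spin. Memory enters at order $U^2$ through an explicit functional of the protocol. This functional is exact for the energy current. For the mass current it holds up to an explicit error that is relatively small for slow ramps or low filling. The memory of a linear ramp decays as $t_r^{-2}\ln t_r$, and the initial-state memory of a dilute gas is obtained in closed form.

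## I. Introduction

A current that has settled to a constant value is usually insensitive to how it was started. This has been proved for noninteracting conductors [1] and for weakly interacting finite samples between free leads [2]. A mean-field study of transport driven by an interaction imbalance also found no memory [3].

Interacting leads can behave differently. Perfetto, Stefanucci and Cini found history-dependent currents between Luttinger liquids, at lowest order in the tunneling and for discontinuous switching [4]. Dependence on the initial state has been proved in the homogeneous Luttinger model, which is quadratic in boson variables [5]. Lai and Chien [6] reported memory of initial states and of ramp times in Hubbard chains. Their evidence consists of current plateaus on about 60 sites, followed for about 15 hopping times.

Existing methods do not decide whether this memory survives at infinite time. Comparisons with free dynamics hold for times bounded by a power of $1/U$ [7]. Generalized hydrodynamics [8,9] assumes local relaxation and does not supply the boundary condition between two different Hamiltonians. At the related XX–XXZ junction, simulations show a slowly decreasing current, and its survival has only been argued heuristically [10].

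Here we prove that both kinds of memory persist in the Fermi Hubbard chain, and we compute them. The local charges of the Hubbard model [11,12] give continuity equations that hold for all times. We show that these equations close at order $U^2$ after the infinite-time limit has been taken. The free half controls the state at the interface.

The second-order excitation spectrum of a *uniform* ramp is known from perturbation theory [13], as is the $t_r^{-2}\ln t_r$ heating of a Luttinger liquid [14]. Our contribution is to connect that spectrum rigorously to the infinite-time current through the interface.

Section II states the theorem, and Sec. III evaluates the two memory effects. Sections IV–VI contain the proof. Section VII adds a potential bias, Sec. VIII discusses experiments, and Sec. IX concludes.

## II. Interaction-induced transport

We set $\hbar$ and the hopping $J$ to one. On the infinite chain,

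$$
H(t)=H_0+Uu_L(t)\sum_{x\le0}W_x+Uu_R(t)\sum_{x\ge1}W_x ,\tag{1}
$$

where $H_0=-\sum_{x,\sigma}(c^\dagger_{x\sigma}c_{x+1,\sigma}+\mathrm{h.c.})$ and $W_x=n_{x\uparrow}n_{x\downarrow}$.

A *protocol* is a pair $u_L,u_R$ of functions of bounded variation, with $u_L=u_R=u_0\ge0$ for $t<0$ and $(u_L,u_R)=(1,0)$ for $t\ge t_r$. All protocols end with the same Hamiltonian $H=H_0+UW_L$, where $W_L=\sum_{x\le0}W_x$.

The initial state is translation invariant and minimizes the energy density at coupling $u_0U$ and filling $\rho\in(0,\frac12)$ per spin. We take it invariant under gauge transformations, spin rotations and reflection. Averaging any minimizer gives such a state.

The steady mass current $j$ is any limit point of

$$
\frac1T\int_0^\infty e^{-t/T}j(t_r+t)\,dt ,\qquad T\to\infty\ \text{ at fixed }U,
$$

where $j(t)$ is the current through the interface. If $j(t)$ or its ordinary time average converges, $j$ is that limit. The energy current $j_E$ is defined in the same way on a bond of the free half.

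Let $\varepsilon=-2\cos k$, $v=2\sin k$, $k_F=\pi\rho$, $v_F=v(k_F)$, $\mu=\varepsilon(k_F)$ and $\xi=\varepsilon-\mu$. We write

$$
\langle f,n\rangle=\int_{-\pi}^{\pi}f\,n\,\frac{dk}{\pi},\qquad [f]=f(k_F)-f(-k_F).
$$

The interaction creates two particles $k_1,k_2$ outside the Fermi sea and two holes $k_3,k_4$ inside it, with $k_1+k_2=k_3+k_4$ modulo $2\pi$. On this set put

$$
d\Pi=\frac{dk_1dk_2dk_3}{(2\pi)^3},\qquad \Delta f=f(k_1)+f(k_2)-f(k_3)-f(k_4),\qquad \Omega=\Delta\varepsilon .
$$

With $\hat u_\alpha(\Omega)=\int e^{i\Omega t}du_\alpha(t)$ for $\alpha=L,R$, define even functions $p(k)$ and $m_\alpha(k)$ by

$$
\langle f,p\rangle=\int d\Pi\,\frac{\Delta f}{\Omega^2},\qquad
\langle f,m_\alpha\rangle=\int d\Pi\,\frac{\Delta f}{\Omega^2}\,|\hat u_\alpha(\Omega)|^2 .\tag{2}
$$

They are integrable, by the phase-space count in Sec. III B. Finally, let

$$
M_g=\tfrac12\langle |v|g,\,m_L-m_R\rangle,\qquad P=\langle 1_{|k|>\pi/2},\,m_L+m_R\rangle .
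$$

**Theorem.** *Fix $\rho\in(0,\frac12)$ and two protocols, the second marked by primes. Their values of $u_0$ may differ. For every choice of limit points, as $U\to0^+$,*

$$
j=\frac{\rho U}{\pi}+o(U),\tag{3}
$$

$$
j_E-j_E'=U^2(M_\varepsilon-M_\varepsilon')+o(U^2),\tag{4}
$$

$$
\big|\,j-j'-U^2(M_1-M_1')\big|\le4U^2(P+P')+o(U^2).\tag{5}
$$

In particular, if $|M_1-M_1'|>4(P+P')$, the two infinite-time mass currents differ at every sufficiently small fixed $U$.

The quantity $U^2P$ counts particles excited into the upper half of the band. It appears because the local charges do not fully resolve the momenta $k$ and $\pi-k$, which have equal velocities. Every excitation counted by $P$ has $\Omega\ge|\mu|$.

## III. Memory effects

In this section, statements about $(j-j')/U^2$ refer to all its limit points as $U\to0$.

### A. Memory effects of initial states

Following Ref. [6], compare two sudden quenches to the same Hamiltonian, one from $u_0=0$ and one from $u_0'=1$. Then $(m_L,m_R)=(p,0)$ and $(m_L',m_R')=(0,p)$. Hence $M_1-M_1'=\langle|v|,p\rangle$ and $P,P'\le2\rho^2/\mu^2$.

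Let $\rho\to0$. The region where $|k_1|$ or $|k_2|$ exceeds $\pi/2$ contributes $O(\rho^2)$. Elsewhere, put $(k_1,k_2,k_3,k_4)=k_F(a+q,-b-q,a,-b)$. The integrand is bounded by a constant times its parabolic-band limit. Dominated convergence gives $\langle|v|,p\rangle\to I/8\pi^3$, with

$$
I=\int_{-1}^1\!da\int_{-1}^1\!db\int_{1-\min(a,b)}^\infty\!dq\;\frac{(2q+a+b)-(|a|+|b|)}{q^2(q+a+b)^2}.
$$

The first term is a total derivative in $q$ and gives $\pi^2/3$. The subtracted term equals

$$
4\int_0^1a\left[\frac{\ln\frac2{1-a}}{(1+a)^2}+\frac{\ln\frac2{1+a}}{(1-a)^2}-\frac1{1-a^2}\right]da=2-4\ln2+4\ln^22 .
$$

Therefore

$$
\frac{j-j'}{U^2}\;\xrightarrow[\rho\to0]{}\;\frac{\pi^2/3-2+4\ln2\,(1-\ln2)}{8\pi^3}\approx8.6\times10^{-3}.\tag{6}
$$

### B. Memory effects of switching protocols

At small $\Omega$, momentum conservation forces one particle-hole pair onto each Fermi point, with momenta $q$ and $-q$. There are four spin assignments, each of measure $q^2dq/(2\pi)^3$, and $\Omega=2v_Fq+O(q^2)$. Thus

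$$
d\Pi=\frac{\Omega^2[1+O(\Omega)]}{16\pi^3v_F^3}\,d\Omega,\qquad \Delta|v|=\Omega\cot k_F+O(\Omega^2).
$$

A linear ramp of unit height has $|\hat u|^2=4\sin^2(\Omega t_r/2)/(\Omega t_r)^2$. If both halves are ramped linearly from $u_0$, then for large $t_r$

$$
M_1=(1-2u_0)\,C_\rho\,\frac{\ln t_r}{t_r^2}+O(t_r^{-2}),\qquad
C_\rho=\frac{\cos k_F}{128\pi^3\sin^4k_F},\tag{7}
$$

while $P=O(t_r^{-2})$. The logarithm therefore dominates the error in Eq. (5). For $u_0=0$ and $t_r'\ge2t_r$,

$$
\frac{j-j'}{U^2}=C_\rho\left(\frac{\ln t_r}{t_r^2}-\frac{\ln t_r'}{t_r'^2}\right)+O(t_r^{-2}),
$$

which is positive for large $t_r$. This proves protocol memory at every filling below one half. Comparing $u_0=0$ with $u_0=1$ in Eq. (7) proves initial-state memory at those fillings too.

Smooth ramps also leave memory. For $u_R=0$ and $u_L(t)=h(t/t_r)$ with $h\in C^\infty(\mathbb R)$,

$$
M_1=\frac{C_\rho}{2t_r^2}\int_0^\infty x\left|\int e^{ixs}h'(s)\,ds\right|^2dx+O(t_r^{-3}),
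$$

and $P$ decays faster than every power of $t_r$.

## IV. Conservation laws in uniform states

Let $\omega_0$ be the free Fermi sea, $n_0$ its momentum distribution, and $\delta n=n-n_0$. Put $W=\sum_xW_x$ and $V=\rho U$. All states below are gauge and spin invariant, and normal ordering refers to $\omega_0$. A number is *universal* if it does not depend on the protocol, the initial state or the limit point.

### A. Local charges

Let $\mathcal C$ be the space of real trigonometric polynomials for which $f(k)+f(\pi-k)$ is constant. It is spanned by $1,\cos k,\sin2k,\cos3k,\dots$. We use one result on integrability, the construction of the local charges by Fukai [12], which builds on Shastry [11].

*For each $f\in\mathcal C$ there is a finite-range Hermitian density $q_f(x)=q^0+Uq^1+\cdots$, polynomial in $U$, whose sum over $x$ commutes with $H_0+UW$. It conserves both spin populations and is symmetric under their exchange. Its zeroth order sums to $Q_f^0=\sum_{k\sigma}f(k)n_{k\sigma}$.*

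Consequently there is a local current $j_f=j^0+Uj^1+\cdots$ with

$$
i[H_0+UW,q_f(x)]=j_f(x)-j_f(x+1).\tag{8}
$$

We choose these operators linear in $f$ and normalize $\omega_0(j_f)=0$. For even $f$ we take $q_f$ real in the occupation basis, so that $j_f$ is imaginary.

Let $\tilde f$ and $\hat f$ be the symbols, that is, the momentum diagonals, of the normal-ordered quadratic parts of $q^1$ and $j^1$. Then

$$
\hat f=v\tilde f+\frac{[f]}{2\pi}.\tag{9}
$$

To see this, take the quadratic part of Eq. (8) at order $U$. The term $i[H_0,q^1]$ contributes $v\tilde f$. Since $[N,q^0]=0$, the quadratic part of $i[W,q^0(0)]$ is $\sum_{x\sigma}b_x\!:\!n_{x\sigma}\!:$, with $b_x=\omega_0(i[n_{x\uparrow},q^0(0)])$ and $\sum b_x=0$. This is the divergence of a current with symbol $-\sum xb_x=\int f'n_0\,dk/2\pi$, which proves Eq. (9).

The quartic part of Eq. (8) shows that the vertex of $\sum_xq^1$ is $\Delta f/\Delta\varepsilon$ times that of $W$. We abbreviate $f^\sharp=f+U\tilde f$. If $f$ is even, so is $\tilde f$.

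### B. Higher correlations

Decompose a smooth function $g(k)$ dyadically around the points $\pm k_F,0,\pi$. Each piece $g_s$ lies on one side of one of these points, at distance of order $s=2^{-l}$, and satisfies $|\partial^mg_s|\le C_ms^{-m}$. Put $v_s=1$ near the Fermi points and $v_s=s$ near the band edges.

Let $d(g_s)$ be whichever of $c(g_s)$ and $c^\dagger(g_s)$ annihilates the Fermi sea. Then $\|d(g_s)\|\le Cs^{1/2}$. For a state $\nu$, write $\|d\|_\nu^2=\nu(d^\dagger d)$.

**Lemma 1.** *Let $\nu$ be a $U$-dependent state, stationary under $H_0+uUW'$ with $W'=W$ or $W_L$. Suppose $\|d(g_s)\|_\nu\le CUs^{-1/2}$ for every smooth $g$. Then $\nu\to\omega_0$. Every gauge-invariant normal-ordered polynomial $X$ with smooth legs and terms of degree at least four obeys*

$$
\nu(X)=uU\kappa(X)+o(U),
$$

*where $\kappa$ is the universal coefficient of first-order perturbation theory in $W'$.*

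*The weaker hypothesis $\|d(g_s)\|_\nu\le CUs^{-1/2}/v_s$ suffices if $X$ is local and its quartic vertex vanishes at those points of $\{0,\pi\}^4$ where $\Delta\varepsilon=0$.*

*Proof.* Every limit of $\nu$ is annihilated by all $d(g_s)$, so it equals $\omega_0$.

Decompose all legs of $X$. Any annihilator can be moved to the right end and any creator to the left end. Each term is therefore bounded by

$$
CU\prod_is_i^{1/2}\,\min_is_i^{-\alpha_i}\le CU\prod_is_i^{1/2-\alpha_i\vartheta_i}
$$

for any weights $\vartheta_i\ge0$ with sum one. Here $\alpha_i=1$, except that $\alpha_i=2$ for edge legs under the weaker hypothesis. All exponents can be made positive unless there are exactly four legs, all with $\alpha_i=2$. An extra factor $\sin k_i$ on one leg removes that exception. Dominated convergence then lets us treat the terms one at a time.

A term containing both a creator and an annihilator is $O(U^2)$. Any other term has free frequencies bounded away from zero. It therefore equals $i[H_0,Y]$, where $Y$ is its free evolution integrated against a Schwartz function. Stationarity gives

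$$
\nu(i[H_0,Y])=-uU\,\omega_0(i[W',Y])+o(U),\tag{10}
$$

which is the first-order formula.

Under the weaker hypothesis, first subtract from the quartic vertex $\Delta\varepsilon$ times a polynomial, so that the rest vanishes on all of $\{0,\pi\}^4$. Equation (10) handles the subtracted part. Dividing the rest by $e^{2ik_i}-1$ in each variable writes it as a sum of terms with a factor $\sin k_i$. ∎

Because $\omega_0$, $H_0$ and $W'$ are real, both $\omega_0$ and $\kappa$ vanish on imaginary Hermitian operators.

For a translation-invariant state define $K(\nu)=\langle\xi,\delta n\rangle$, whose integrand is nonnegative. Then $\|\delta n\|_1\le C\sqrt K$ and $\|d(g_s)\|_\nu\le C\sqrt{K/s}$. The same dyadic sum gives, without stationarity,

$$
|\nu(O)-\omega_0(O)|\le C_O\sqrt{K(\nu)}\qquad\text{for local }O.\tag{11}
$$

### C. Stationary states and uniform ramps

Let $\nu_L$ and $\nu_R$ be the states at time $t_r$ when $u_L$ or $u_R$ is applied to the whole chain. Put $D=\delta n-U^2p$.

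**Lemma 2.** *(a) Let $\nu$ be translation invariant and stationary at coupling $uU$, with $K(\nu)=O(U^2)$. For continuous $w$ with $w\xi\ge0$,*

$$
\langle w,\delta n\rangle\ge u^2U^2\langle w,p\rangle+o(U^2).\tag{12}
$$

*If $u=1$, then*

$$
\begin{aligned}
\nu(q_f)-\nu_L(q_f)&=\langle f^\sharp,D\rangle-U^2\langle f,m_L\rangle+o(U^2),\\
\nu(j_f)&=\langle vf^\sharp+U[f]/2\pi,\,D\rangle+U^2c_1(f)+o(U^2),
\end{aligned}\tag{13}
$$

*where $c_1$ is universal and vanishes for even $f$.*

*(b) $K(\nu_L)$ and $K(\nu_R)$ are $O(U^2)$. The measures $U^{-2}\xi\,\delta n_R$ converge weakly to $\xi m_R$, and $\|\delta n_R\|_1=o(U)$.*

*Proof.* Use $\|d(g)\|_\nu^2\ge|\nu(Bd(g))|^2/\nu(BB^\dagger)$, with $B$ a sum of products of three annihilators. Apply Lemma 1 and maximize over $B$. This bounds $\liminf U^{-2}\|d(g)\|_\nu^2$ from below by the squared norm of $d(g)$ applied to the first-order wave function. That wave function has two-pair amplitude $-u/\Omega$, so the bound is $u^2\int|g|^2|p|\,dk/2\pi$. Approximating $|w|$ from below by sums of such $|g|^2$ gives Eq. (12).

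Next consider a ground state at coupling $U'$. It is stationary, since otherwise a number-conserving local flow would lower its energy density. Comparison with $\omega_0$ and Eq. (11) give $K=O(U'^2)$. Lemma 1 then gives

$$
\nu(W_0)=\rho^2-2U'\langle\xi,p\rangle+o(U').
$$

This is a supergradient of the concave ground-state energy density. Integrating it yields $K=U'^2\langle\xi,p\rangle+o(U'^2)$. Thus Eq. (12) is saturated, and $U'^{-2}\xi\,\delta n\to\xi p$ weakly. The density is fixed and $\delta n$ is even, so $U'^{-2}\langle f,\delta n\rangle\to\langle f,p\rangle$ for all smooth $f$.

During a uniform ramp $u(t)$, Duhamel's formula and Lemma 1 determine $\nu_t(X)$ to first order in $U$. The result is that of a two-pair amplitude $Ua$, where $i\dot a=\Omega a+u(t)$ and $a(0)=-u_0/\Omega$. Only the quartic part of $i[W_0,Q_f^0]$ has a nonzero expectation in a translation-invariant state. Hence

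$$
\partial_t\langle f,n_t\rangle=U^2\int d\Pi\,\Delta f\,\partial_t|a|^2+o(U^2),
$$

and $\langle f,\delta n_t\rangle=U^2\int d\Pi\,\Delta f\,|a|^2+o(U^2)$. At the end of the ramp, $|a+u/\Omega|=|\hat u|/\Omega$.

This proves the first two claims of (b). The last follows because $\xi m_R$ has no atoms, and the $L^1$ norm near the Fermi points is at most a constant times the square root of the energy there.

For the left ramp, the vertex of $q^1$ gives

$$
\nu_L(q_f)-\omega_0(q_f)=U^2\!\int\!d\Pi\,\Delta f\left(|a|^2+\frac{2\,\mathrm{Re}\,a}{\Omega}\right)+o(U^2)=U^2\langle f,m_L-p\rangle+o(U^2).
$$

For stationary $\nu$, Lemma 1 gives $\nu(q_f)-\omega_0(q_f)=\langle f^\sharp,\delta n\rangle-2U^2\langle f,p\rangle+o(U^2)$. Subtraction proves the first line of Eq. (13). The second follows from Lemma 1 and Eq. (9). ∎

## V. Long-time limit and the interface

### A. Exact balance equations

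Let $\bar\omega_T$ be the state averaged over times $t_r+t$ with weight $e^{-t/T}/T$, and let $\omega_*$ be the state at time $t_r$. Then

$$
\bar\omega_T(i[H,O])=\frac{\bar\omega_T(O)-\omega_*(O)}{T}.\tag{14}
$$

Fix $U$ and a sequence $T\to\infty$ defining the currents. Along a subsequence, $\bar\omega_T$ converges to an $H$-stationary state $\omega$. Its translates by $\lfloor yT\rfloor$ converge, weakly as functions of $y$, to translation-invariant states $\nu_y$. By Eq. (14), these are stationary at coupling $U$ for almost every $y<0$, and at coupling zero for almost every $y>0$.

The Lieb–Robinson bound [15] shows that $\omega_*$ approaches $\nu_L$ and $\nu_R$ exponentially on the two sides. Insert $O=\sum_{x<-\ell}\phi(x/T)q_f(x)$ in Eq. (14), with $\ell$ large and fixed and $\phi$ exponentially decaying. Summation by parts gives

$$
\int_{-\infty}^0\!\big\{\phi\,[\nu_y(q_f)-\nu_L(q_f)]-\phi'\,\nu_y(j_f)\big\}\,dy+\phi(0)\,\omega(j_f(-\ell))=0 .\tag{15}
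$$

Now use the density of $H-\mu N$ on the whole line, with $\phi=e^{-|y|/4}$, and put $K_y=K(\nu_y)$. By Eq. (11) and Lemma 2(b), this density exceeds its value at $t_r$ by at least $K_y-CU\sqrt{K_y}-CU^2$. Its current is at most $2K_y+CU\sqrt{K_y}$ in modulus. Since $|\phi'|=\phi/4$, we obtain

$$
\int e^{-|y|/4}K_y\,dy\le CU^2 .\tag{16}
$$

### B. The free half

Let $h_0$ be the one-particle hopping matrix, $\theta$ the projection on $x\le0$, and $h_V=h_0+V\theta$. Give the odd operators the scalar product $\omega(\{O^\dagger,O'\})$. Then $\mathcal L=[H,\cdot\,]$ is self-adjoint, and $\iota h=c_\uparrow^\dagger(h)$ is an isometry. With $\rho_x=\omega(n_{x\downarrow})$,

$$
\mathcal L\iota=\iota h_V+U\Gamma,\qquad \Gamma h=\sum_{x\le0}h_x(n_{x\downarrow}-\rho)c^\dagger_{x\uparrow},\tag{17}
$$

where $\|\Gamma\|\le1$ and $\iota^\dagger\Gamma$ is multiplication by $\theta(\rho_x-\rho)$.

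Write $z=-2\cos k$ with $0<\mathrm{Re}\,k<\pi$ and $\mathrm{Im}\,k>0$. The Green's function $G=\iota^\dagger(z-\mathcal L)^{-1}\iota$ is square summable in each index and obeys the free equation on sites $x\ge1$. It therefore has the Fisher–Lee form [16],

$$
G_{xx'}=\frac{e^{ik|x-x'|}+r(k)e^{ik(x+x')}}{2i\sin k},\qquad x,x'\ge0,
$$

with $r$ analytic. Since $\sum_{x\ge0}|G_{x0}|^2\le|G_{00}|/\mathrm{Im}\,z$, we have

$$
|G_{00}|\le1/\sin(\mathrm{Re}\,k).\tag{18}
$$

Let $A_{xx'}$ be the spectral measure of $G$. Its occupied part is defined by $\int F\,dA^<_{xx'}=\omega([F(\mathcal L)c^\dagger_{x'\uparrow}]c_{x\uparrow})$, and $0\le A^<\le A$ as matrices. By Eq. (18), both measures are absolutely continuous inside the band. There the free equation forces the form

$$
\sum_{a,b=\pm}e^{ik(ax-bx')}N_{ab}(k)\,\frac{dk}{2\pi},\qquad 0<k<\pi,\quad x,x'\ge0 .
$$

The matrices $N$ for $A^<$ and $A$ satisfy

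$$
0\le\begin{pmatrix}n_J(k)&\gamma(k)\\ \bar\gamma(k)&n_J(-k)\end{pmatrix}\le\begin{pmatrix}1&r(k)\\ \bar r(k)&1\end{pmatrix},\tag{19}
$$

which defines $n_J$ and $\gamma$.

Consider a site far to the right, or a packet with momenta of one sign that has moved into $x\ge0$. In both cases the off-diagonal terms tend to zero, and the in-band part of $A$ exhausts the norm. Thus $n_J$ is the momentum distribution of $\omega$ far to the right. In particular,

$$
j=\langle v,\delta n_J\rangle,\qquad j_E=\langle v\varepsilon,\delta n_J\rangle .
$$

For $g_t=e^{-i\varepsilon t}g$, the equation of motion and the anticommutation relations give

$$
\|e^{iHt}c(g_t)e^{-iHt}-c(g)\|\le U\left|\int_0^t\|\theta g_{t'}\|_2\,dt'\right| .\tag{20}
$$

A smooth left-moving packet placed far to the right stays there under backward evolution. Equation (20) and the exponential approach of $\omega_*$ to $\nu_R$ therefore give

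$$
n_J(k)=n_R(k)\qquad(k<0).
$$

The analogue of Eq. (15) on the right, with $f=\xi$, gives $\langle v\xi,\delta n_J\rangle=O(U^2)$ by Eq. (16). The incoming part is $O(U^2)$ by Lemma 2(b). Hence

$$
\langle|v|\xi,\delta n_J\rangle\le CU^2 .\tag{21}
$$

Next evolve a dyadic piece $g_s$ in the time direction that carries it to the right. Three integrations by parts bound its amplitude on $x\le0$ by $Cs(1+s|x|+sv_s|t|)^{-3}$. The integral in Eq. (20) is then at most $Cs^{-1/2}/v_s$. Centering the packet at $x<0$ adds at most $C|x|s^{1/2}/v_s$. Stationarity and Eq. (21) now give, for a packet centered at $x\le0$,

$$
\|d(g_s)\|_\omega\le CU(1+|x|)\,s^{-1/2}/v_s .
$$

Thus $\omega$ satisfies the weaker hypothesis of Lemma 1. Summing over $s$ the minimum of this bound and $Cs^{1/2}$ also gives

$$
|\rho_x-\rho|\le C\,[U(1+|x|)]^{1/4}.\tag{22}
$$

### C. Matching of currents

Call $f\in\mathcal C$ *admissible* if its odd part is divisible by $\sin^9k$. Then $f=f_e(\varepsilon)+f_o(\varepsilon)\sin k$, where $f_e,f_o$ are polynomials and $(E^2-4)^4$ divides $f_o(E)$. Define

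$$
\beta(f)=\frac2\pi\,\mathrm{Re}\int_0^\pi f_o(\varepsilon)\,e^{ik}\gamma(k)\,dk .
$$

**Lemma 3.** *For admissible $f$,*

$$
\omega(j_f(-\ell))=\langle vf^\sharp,\delta n_J\rangle-V\langle f',n_J\rangle-V\beta(f)+U^2c_2(f)+o(U^2),
$$

*where $c_2$ is universal and vanishes for even $f$.*

*Proof.* We first treat quadratic currents. Let $X$ be a banded one-particle matrix that vanishes far to the right and is translation invariant, with symbol $g$, far to the left. Let $C_X$ be the second quantization of the finite matrix $i[X,h_0]$. Translating $X$ to the right changes $C_X$ by $i[H_0,Y]$ with $Y$ local. Once $C_X$ lies well inside the free half, its expectation no longer depends on position. Equation (10) thus gives

$$
\omega(C_X)=\langle vg,n_J\rangle+U\cdot\text{universal}+o(U).\tag{23}
$$

Now set $O=\sum_{-\ell\le x\le0}q_f(x)+\sum_{0<x<\ell}q^0(x)$. Then

$$
i[H,O]=j_f(-\ell)-j^0(\ell)+US^1+U^2S^2+\cdots,\tag{24}
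$$

where the finitely many $S^n$ are supported near the interface. Commutators with $H_0$ and $Q_f^0$ preserve the normal-ordered degree. Using $\omega_0(j_f)=0$ to fix the constant, we find

$$
S^1=\rho\,i[N_L,Q_f^0]-\big(C_X-\omega_0(C_X)\big)+Z .
$$

Here $N_L$ counts the particles on $x\le0$, $X$ has symbol $\tilde f$, and $Z$ is normal ordered of degree at least four.

Shifting the interface by one site changes $Z$ by the corresponding part of $i[H_0,q^1(0)]+i[W_0,Q_f^0]$. Hence $1-e^{i(k_1+k_2-k_3-k_4)}$ times the quartic vertex of $Z$ is a combination of $\Delta\varepsilon$ and $\Delta f$ with polynomial coefficients. Consider a point of $\{0,\pi\}^4$ with $\Delta\varepsilon=0$. The prefactor has a simple zero there, while $\Delta\varepsilon$, $\Delta f$ and their gradients vanish. So the vertex vanishes, and Lemma 1 applies to $Z$.

It remains to evaluate $i[N_L,Q_f^0]$. Its one-particle matrix is

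$$
i[\theta,f]=i[X',h_0]+\tfrac12f_o(h_0)\big(|0\rangle\langle1|+|1\rangle\langle0|\big),
$$

where $X'$ has symbol $f_e'(\varepsilon)+f_o'(\varepsilon)\sin k$. This follows from $[\theta,h_0^n]=[\sum_lh_0^l\theta h_0^{n-1-l},h_0]$. Equation (23) handles the first term.

In the second term, replace $f_o(h_0)$ by $f_o(\mathcal L)$. This changes the expectation by $U\cdot\text{universal}+o(U)$ and leaves $\int f_o\,d(A^<_{01}+A^<_{10})$. By Eq. (19), the in-band part is $\langle f_o\cos k,n_J\rangle+\beta(f)$.

Outside the band, $|f_o|\le(F_1F_2)^2$, with $F_1=(E^2-4)_+^2/(1+E^2)^3$ and $F_2$ a polynomial. We have $F_1(h_0)=0$ and $\|e^{i\mathcal Lt}\iota-\iota e^{ih_0t}\|\le U|t|$. The Fourier transform of $F_1$ has a finite first absolute moment, so $\|F_1(\mathcal L)\iota\|=O(U)$. Also $F_2(\mathcal L)c^\dagger_{x\uparrow}$ is within $O(U)$ of the range of $\iota$. The out-of-band part is therefore $O(U^2)$. Altogether,

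$$
\omega(i[N_L,Q_f^0])=\langle f',n_J\rangle+\beta(f)+U\cdot\text{universal}+o(U).\tag{25}
$$

The expectation of Eq. (24) in $\omega$ is zero, which gives the formula. For even $f$, every universal constant above is a value of $\omega_0$ or $\kappa$ on an imaginary Hermitian operator, and so vanishes. ∎

Since $\omega\to\omega_0$ and $n_J\to n_0$, Eq. (25) also shows that $\beta(f)=o(1)$.

## VI. Kinetic equation and proof of the theorem

### A. First order

Take $\phi$ and $\phi'$ to be $O(e^{y/3})$ on $y\le0$. By Eq. (16), Lemma 2(a) applies to the averages of $\nu_y$ against their positive and negative parts. We insert Eq. (13) and Lemma 3 into Eq. (15).

Let $D_y$ be the function $D$ for $\nu_y$, and put $D_\pm(y)=\frac12\langle1\pm v/v_F,D_y\rangle$. For smooth $g$,

$$
\langle g,D_y\rangle=g(k_F)D_++g(-k_F)D_-+O(K_y+U^2).
$$

If $g$ vanishes at $0$ and $\pi$, Eq. (21) and Lemma 2(b) give $\langle g,\delta n_J\rangle=g(k_F)\,j/v_F+o(U)$. The two admissible choices $f=\cos k\,[1\pm(v/v_F)^9]/(2\cos k_F)$ then yield

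$$
\begin{aligned}
\int(\phi-v_F\phi')D_+\,dy+\phi(0)(j-V/\pi)&=o(U),\\
\int(\phi+v_F\phi')D_-\,dy+\phi(0)V/\pi&=o(U).
\end{aligned}
$$

Taking $\phi=e^{y/v_F}$ proves Eq. (3).

Each of $\phi\mp v_F\phi'$ can be made an arbitrary smooth function of compact support. Moreover, $D_\pm/U$ is bounded in $L^2(e^{y/4}dy)$. Therefore, weakly in that space,

$$
\frac{D_+}{U}\to0,\qquad\frac{D_-}{U}\to-\frac{\rho}{\pi v_F}\,e^{y/v_F}.\tag{26}
$$

### B. Second order

A *test function* is a smooth $\chi(y,k)$, defined for $y\le0$, with three properties:

- $\chi(y,k)+\chi(y,\pi-k)$ is independent of $k$;
- its odd part in $k$ is divisible by $\sin^9k$;
- $\chi$, $\partial_y\chi$ and their $k$-derivatives are $O(e^{y/3})$.

With $\chi_0=\chi(0,\cdot)$, define

$$
\mathcal R(\chi)=\int_{-\infty}^0\!\big\{\langle\chi-v\partial_y\chi,D_y\rangle-U^2\langle\chi,m_L\rangle\big\}\,dy+\langle v\chi_0,\delta n_J\rangle .
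$$

For $\chi=\phi f$, Eqs. (3) and (26) evaluate the remaining interaction terms of Eq. (15) up to $o(U^2)$. Those containing $\tilde f$ sum to $UV\phi(0)[\tilde f]/\pi$. The term containing $U[f]/2\pi$ is a universal multiple of $U^2[f]$. Finally, $\langle f',n_J\rangle=[f]/\pi+Vf'(k_F)/(\pi v_F)+o(U)$.

By linearity, every test function that is a trigonometric polynomial in $k$ satisfies

$$
\mathcal R(\chi)=\frac{V[\chi_0]}{\pi}+\frac{V^2\chi_0'(k_F)}{\pi v_F}+V\beta(\chi_0)+U^2c(\chi)+o(U^2).\tag{27}
$$

Here $c$ is universal. It vanishes if $\chi_0$ is even and $[\chi(y,\cdot)]=0$ for all $y$.

For a general test function, take Fourier partial sums of the even part and of the odd part divided by $\sin^9k$. Restore the values at $\pm k_F$ by adding multiples of $\cos k$ and $\sin^9k\cos k$. The error and its $y$-derivative are then at most $\eta e^{y/4}|\xi|$, with $\eta$ arbitrarily small. By Eqs. (16) and (21), $\mathcal R$ changes by at most $C\eta U^2$. Hence every test function with $\chi_0$ even and $[\chi]\equiv0$ satisfies

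$$
\mathcal R(\chi)=\frac{V^2\chi_0'(k_F)}{\pi v_F}+o(U^2).\tag{28}
$$

### C. Backscattering carries no memory

**Lemma 4.** *For any two protocols and admissible $f$, the two values of $\beta(f)$ differ by $o(U)$.*

*Proof.* We first show that the outgoing states just above $k_F$ are filled.

Let $0\le\zeta_+\le1$ be a bump of width $\eta$ that equals one near $k_F$, and let $\zeta_-(k)=\zeta_+(-k)$. Put $w_\pm(k)=(\xi\zeta_\pm)(k)-(\xi\zeta_\pm)(\pi-k)$. Apply Eq. (28) to $\chi=e^{y/v_F}w_++e^{\lambda y}w_-$ with $\lambda\ge1$:

$$
(1+\lambda v_F)\int e^{\lambda y}\langle\xi\zeta_-,\delta n_y\rangle\,dy+\langle v\xi\zeta_+,\delta n_J\rangle\simeq\frac{V^2}{\pi}.\tag{29}
$$

The sign $\simeq$, and $\lesssim$ below, allows an error that is $o(U^2)$ when $U\to0$ and then $\eta\to0$. Each omitted term either has a weight $O(\eta|\xi|)$ or integrates $p$, $m_L$ or $m_R$ over a shrinking interval.

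Let $n^{(a)}=1_{\xi<a}$. The Pauli principle gives $(\xi-a)(n-n^{(a)})\ge0$. For $a=-V$ this implies

$$
\langle\xi\zeta_-,\delta n_y\rangle\ge-V\langle\zeta_-,\delta n_y\rangle-\frac{V^2}{2\pi v_F}+o(U^2).
$$

By Eq. (26), the first term of Eq. (29) is then at least $\frac{V^2}{2\pi}\big(1-\frac1{\lambda v_F}\big)+o(U^2)$. Since $\langle v\zeta_+,\delta n_J\rangle=V/\pi+o(U)$, we get

$$
\big\langle v(\xi-V)\zeta_+,\;n_J-n^{(V)}\big\rangle\lesssim\frac{V^2}{2\pi\lambda v_F}.
$$

The integrand is nonnegative and $\lambda$ is arbitrary. So the mean of $1-n_J$ over the window $\mathcal I=\{k>0:\,0<\xi<V/2\}$ tends to zero.

Equation (19) gives $|r(k)|\le n_R(-k)^{1/2}+(1-n_J(k))^{1/2}$. By Lemma 2(b), the mean of $|r|$ over $\mathcal I$ therefore tends to zero. By Eq. (18), $r$ is bounded and analytic in a fixed half-disc about $k_F$. For fixed $\tau>0$, the harmonic measure of $\mathcal I$ seen from $k_F+iU\tau$ is bounded below. Subharmonicity of $\ln|r|$ and Jensen's inequality give

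$$
r(k_F+iU\tau)\to0 .\tag{30}
$$

We now return to $\beta$. Equation (19) implies $|\gamma-r1_{k<k_F}|^2\le|\delta n_J(k)\,\delta n_R(-k)|$. We have $\int|v\,\delta n_J|=O(U)$ by Eq. (21), and $\|\delta n_R\|_1=o(U)$. The Cauchy–Schwarz inequality gives

$$
\beta(f)=\frac2\pi\,\mathrm{Re}\int_0^{k_F}f_o(\varepsilon)e^{ik}r(k)\,dk+o(U).
$$

By Eq. (18), we may deform the contour to $0\to(1+i)k_F\to k_F$. Let $G^V=(z-h_V)^{-1}$, and let $r_V=2i\sin k\,G^V_{00}-1$, which is universal. Two resolvent identities applied to Eq. (17) give

$$
G=G^V+U\,G^V\theta(\rho_x-\rho)\,G^V+U^2G^V\Gamma^\dagger(z-\mathcal L)^{-1}\Gamma\,G^V .
$$

On the diagonal segment, $\mathrm{Im}\,z\ge c|k|^2$. Thus $(r-r_V)/U$ is bounded by $C|k|^{-6}$, and it tends to zero pointwise by Eq. (22). Since $f_o(\varepsilon)=O(|k|^8)$, replacing $r$ by $r_V$ there costs $o(U)$.

On the vertical segment $k=k_F+is$, we have $|G^V_{0x}|\le Ce^{-cs|x|}$ and $r_V=O(U)$. Equation (22) gives

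$$
|r-r_V|\le C\min\{1,\;(U/s)^{5/4}+(U/s)^2\}.
$$

Put $s=U\tau$. Equation (30) and dominated convergence show that this replacement also costs $o(U)$. So $\beta(f)$ equals a universal function of $U$ up to $o(U)$. ∎

### D. The two currents

Lemma 4, Eq. (27) and the approximation above show that $\mathcal R(\chi)$ is the same for both protocols up to $o(U^2)$, for every test function.

Choose $\chi=f(k)e^{y/v(k)}$, where $f$ is smooth, compactly supported in $(0,\pi)$, and obeys $f(\pi-k)=-f(k)$. Then $\chi=v\partial_y\chi$, and

$$
\mathcal R(\chi)=\langle vf,\;\delta n_J-U^2m_L\rangle .\tag{31}
$$

Next choose $\chi=w(k)e^{y/2}$. Here $w$ is smooth and even, vanishes near $\pm k_F$, satisfies $w\xi\ge0$, and has $w(k)+w(\pi-k)$ constant. Since $1-v/2\ge0$, Eqs. (12) and (28) give

$$
\langle vw,\delta n_J\rangle\le2U^2\langle w,m_L\rangle+o(U^2).\tag{32}
$$

Let $w$ be a narrow bump at $\pi$ minus its mirror image at $0$. Because $m_L$ and $m_R$ are integrable, Eq. (32) shows that $\limsup U^{-2}\int|v\,\delta n_J|$ over the band edges tends to zero with the width of the bump. We may therefore remove the support restriction on $f$ at $0$ and $\pi$ in Eq. (31).

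Now let $g$ be smooth and even, with $g(\pi-k)=-g(k)$. The incoming contribution to $\langle vg,\delta n_J\rangle$ is $-\frac12\langle|v|g,\delta n_R\rangle$. Lemma 2(b) evaluates it, because $\langle1,\delta n_R\rangle=0$ and $|v|g$ is a constant plus $\xi$ times a continuous function. Adding the outgoing contribution gives

$$
\langle vg,\;n_J-n_J'\rangle=U^2(M_g-M_g')+o(U^2).\tag{33}
$$

The choice $g=\varepsilon$ proves Eq. (4).

For the mass current, take $|g|\le1$ with $g=1$ on $|k|\le\pi/2-\eta$, and put $w=1-g$. Then $j=\langle vg,\delta n_J\rangle+\langle vw,\delta n_J\rangle$. Equation (32) bounds the last term from above, and its incoming part bounds it from below. As $U\to0$ and then $\eta\to0$, all limit points of

$$
U^{-2}\langle vw,\delta n_J\rangle-M_w
$$

lie in $[-2P,4P]$. Since $M_1=M_g+M_w$, Eq. (33) gives Eq. (5). This completes the proof of the theorem. ∎

## VII. Memory effects in potential-induced transport

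Add a bias $Uu_V(t)N_L$ to Eq. (1), where $u_V=0$ for $t<0$ and $u_V=b>-\rho$ for $t\ge t_r$. The total particle number commutes with the charge densities and does not affect the uniform ramps. The proof therefore applies with $W_L$ replaced by $W_L+bN_L$ and $V=(\rho+b)U$.

Equation (3) becomes $j=V/\pi+o(U)$. For two protocols with the same $b$, Eqs. (4) and (5) are unchanged, and $u_V(t)$ enters neither $M_g$ nor $P$. This agrees with the contrast seen in Ref. [6]. An interaction ramp creates a finite density of excitations throughout one half, and they keep arriving at the interface. A potential ramp creates no such density.

## VIII. Experimental implications

The protocols require spatially resolved control of the scattering length, with one half brought to a zero crossing. For sudden quenches of a dilute gas, Eqs. (3) and (6) give the asymptotic relative signal

$$
\frac{j-j'}{j}\simeq0.027\,\frac{U}{\rho J},
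$$

so low filling is favorable. The coefficient $C_\rho$ in Eq. (7) also grows at low filling.

The leading current is the same for every fixed ramp time, however long. Adiabatic suppression of the current in a finite chain concerns a different order of limits.

## IX. Conclusion

At sufficiently small fixed interaction, the time-averaged current of the infinite Fermi Hubbard chain retains memory of its initial state and of its switching protocol at infinite time. The effect is of order $U^2$, is governed by the two-pair spectrum in Eq. (2), and is present even for smooth ramps.

The result has several limits. The threshold in $U$ is not explicit, and the right half must end up noninteracting. The theorem covers every limit point of the time average but does not prove that the instantaneous current converges. The mass-current memory is determined only within the interval in Eq. (5). Bosons and half filling are not covered.

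## References

1. H. D. Cornean, A. Jensen, and G. Nenciu, Ann. Henri Poincaré **15**, 1919 (2014).
2. V. Moldoveanu, H. D. Cornean, and C.-A. Pillet, arXiv:1104.5399; H. D. Cornean, V. Moldoveanu, and C.-A. Pillet, arXiv:1305.4410.
3. C.-C. Chien, D. Gruss, M. Di Ventra, and M. Zwolak, New J. Phys. **15**, 063026 (2013).
4. E. Perfetto, G. Stefanucci, and M. Cini, Phys. Rev. Lett. **105**, 156802 (2010).
5. E. Langmann, J. L. Lebowitz, V. Mastropietro, and P. Moosavi, arXiv:1511.01884.
6. C.-Y. Lai and C.-C. Chien, arXiv:1706.00441.
7. J. Acuña Flores, J. Henheik, M. Lemm, and D. Toniolo, arXiv:2611.27707.
8. O. A. Castro-Alvaredo, B. Doyon, and T. Yoshimura, Phys. Rev. X **6**, 041065 (2016); B. Bertini, M. Collura, J. De Nardis, and M. Fagotti, Phys. Rev. Lett. **117**, 207201 (2016).
9. E. Ilievski and J. De Nardis, arXiv:1706.05931; Y. Nozawa and H. Tsunetsugu, arXiv:1910.02427.
10. A. Biella, M. Collura, D. Rossini, A. De Luca, and L. Mazza, arXiv:1905.00088.
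11. B. S. Shastry, Phys. Rev. Lett. **56**, 1529 (1986).
12. K. Fukai, Phys. Rev. Lett. **131**, 256704 (2023), arXiv:2301.03621, Theorems 1 and 2.
13. M. Moeckel and S. Kehrein, arXiv:0911.0875; M. Eckstein and M. Kollar, arXiv:0911.1282.
14. B. Dóra, M. Haque, and G. Zaránd, Phys. Rev. Lett. **106**, 156406 (2011).
15. E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); for fermions, B. Nachtergaele, R. Sims, and A. Young, Contemp. Math. **717**, 93 (2018).
16. D. S. Fisher and P. A. Lee, Phys. Rev. B **23**, 6851 (1981).
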